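\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F_2}
\newcommand{\B}{\mathbb B}
\newcommand{\sph}{\mathbb S}
\newcommand{\veps}{\varepsilon}
\newcommand{\ats}{$({\mathcal N},0)$-{\tt ats}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Approximation with values in semialgebraic sets]{On polynomial and Nash approximation\\ with values in semialgebraic sets}
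\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Weierstrass' theorem, a continuous map from a compact set to $\R^n$ is a uniform limit of polynomial maps. If its values lie in a semialgebraic set $T$, one wants the approximating maps to have their values in $T$ too. For paths the question is governed by connectedness by analytic paths. Carbone and Fernando conjectured that the local form of this condition characterizes the targets that admit Nash approximation on domains of every dimension. We disprove the conjecture and show that no effective characterization exists: the property is undecidable for compact subsets of $\R^{12}$.

We also determine exactly which shapes guarantee approximation. Let $T\subset\R^n$ be compact and equal to the closure of its interior. If $T$ is a polyhedron, then all its piecewise linear copies admit polynomial (equivalently Nash, or analytic) approximation if and only if $T$ is a homology manifold with boundary modulo $2$. In this case one can also interpolate at finitely many points, although in general the maps cannot be pushed into the interior of $T$. If $T$ is semialgebraic, then all its semialgebraic copies admit approximation if and only if its boundary links are contractible. Both criteria have sharp versions for domains of each fixed dimension.
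\end{abstract}
\maketitle

\section{Introduction}

The curve selection lemma through finitely many points \cite{fe} approximates a continuous path in a semialgebraic set by a Nash path that stays in the set and visits given control points at given times. It is natural to let the time interval become a space of any dimension. Let $T\subset\R^n$ be a semialgebraic set, $K\subset\R^p$ a compact set and $f:K\to T$ a continuous map.

\begin{prob}[Approximation with prescribed target]\label{p1}
{\em Is $f$ a uniform limit of polynomial, Nash or analytic maps $g$ with $g(K)\subset T$? Can $g$ be chosen to agree with $f$ on a given finite set?}
\end{prob}

\begin{prob}[Characterization of targets]\label{p2}
{\em For which sets $T$ is approximation always possible?}
\end{prob}

\subsection{Semialgebraic setting}
We follow the terminology of \cite{bcr}. A Nash (or analytic) map on a subset of $\R^p$ is the restriction of such a map on an open neighborhood. For $1\leq m\leq\infty$ we consider two properties of a compact semialgebraic set $T$.
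\begin{itemize}
\item[$(P_m)$] Every continuous map $K\to T$, where $K$ is a compact subset of some $\R^p$ of covering dimension $\leq m$, is a uniform limit of polynomial maps $K\to T$.
\item[$(A_m)$] Every continuous map $K\to T$, where $K$ is a compact Nash manifold with boundary of dimension $\leq m$, is a uniform limit of analytic maps $K\to T$.
\end{itemize}
As in \cite{cf}, $T$ is a \emph{Nash approximation target space}, or an \ats, if the following holds. For every locally compact semialgebraic set $S$ and all continuous semialgebraic maps $f:S\to T$ and $\veps:S\to(0,\infty)$, there is a Nash map $g:S\to T$ with $\|g-f\|<\veps$.

Clearly $(P_m)$ implies $(A_m)$. A compact \ats\ has $(A_\infty)$, because a semialgebraic retraction of a neighborhood of $T$ onto $T$ allows us to approximate continuous maps by semialgebraic ones.

If $T\subset\R^n$ is a triangulated compact polyhedron, then $\partial T:=T\setminus\Int(T)$ is a subcomplex. The \emph{boundary links} of $T$ are the links $\Lk(\sigma)$ in $T$ of the simplices $\sigma\subset\partial T$. A non-empty space is \emph{$\F$-acyclic below $m$} if its reduced homology with coefficients in $\F$ vanishes in all degrees $<m$.

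\subsection{State of the art}
For paths, Problem \ref{p1} is treated in \cite[Lem.3.1]{fu} and \cite[Main Thms.1.8 \& 1.9]{fe}. In higher dimension, every locally compact polyhedron admits approximation by ${\mathcal C}^\infty$ maps \cite{fg}. The same article observes that analytic approximation fails for $\{xy=0\}\subset\R^2$, because no analytic path passes from one axis to the other.

Nash manifolds are \ats\ by Efroymson's theorem. Carbone and Fernando \cite{cf} extended this to Nash manifolds with corners, by pushing such a manifold into its interior. They also proved that an \ats\ is \emph{locally connected by analytic paths}: each point has arbitrarily small open semialgebraic neighborhoods in $T$ that are connected by analytic paths. They single out the characterization of Nash approximation target spaces as the main problem in the subject and propose the following answer.

\begin{conj}[{\cite[Conj.1.9]{cf}}]\label{conj}
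A semialgebraic set is an \ats\ if and only if it is locally connected by analytic paths.
\end{conj}

\subsection{Main results}
We show that Conjecture \ref{conj} is false, that Problem \ref{p2} has no algorithmic solution, and that it has a complete solution for sets considered up to PL or up to semialgebraic homeomorphism.

\subsubsection{Piecewise linear case}
Here the answer is homological and involves only the prime $2$.

\begin{mthm}[PL case]\label{pl}
Let $T\subset\R^n$ be a compact polyhedron with $T=\cl(\Int(T))$ and let $1\leq m\leq\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] The boundary links of $T$ are $\F$-acyclic below $m$.
\item[(ii)] $h(T)$ has $(P_m)$ for every PL homeomorphism $h$ of $\R^n$.
\item[(iii)] $h(T)$ has $(A_m)$ for every PL homeomorphism $h$ of $\R^n$.
\end{itemize}
When they hold, the approximating polynomial maps can be chosen to agree with the given map on any finite set. For $m=\infty$ they are also equivalent to:
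\begin{itemize}
\item[(iv)] $h(T)$ is an \ats\ for every PL homeomorphism $h$ of $\R^n$.
\end{itemize}
\end{mthm}

For $m=\infty$, condition (i) says that $H_*(T,T\setminus\{x\};\F)=0$ for all $x\in\partial T$, that is, $T$ is an $\F$-homology manifold with boundary. The fundamental groups of the links and the odd torsion in their homology play no role.

\subsubsection{General case}
If $T\subset\R^n$ is a compact semialgebraic set, some semialgebraic homeomorphism of $\R^n$ maps it onto a polyhedron \cite{hi}. We fix any one of them and use it to speak of the boundary links of $T$.

\begin{mthm}[Semialgebraic case]\label{sa}
Let $T\subset\R^n$ be a compact semialgebraic set with $T=\cl(\Int(T))$ and let $1\leq m\leq\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] The boundary links of $T$ are $(m-1)$-connected (contractible if $m=\infty$).
\item[(ii)] $h(T)$ has $(P_m)$ for every semialgebraic homeomorphism $h$ of $\R^n$.
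\item[(iii)] $h(T)$ has $(A_m)$ for every semialgebraic homeomorphism $h$ of $\R^n$.
\end{itemize}
For $m=\infty$ they are also equivalent to:
\begin{itemize}
\item[(iv)] $h(T)$ is an \ats\ for every semialgebraic homeomorphism $h$ of $\R^n$.
\end{itemize}
\end{mthm}

\begin{mthm}[Undecidability]\label{und}
No algorithm decides whether a compact semialgebraic set $T\subset\R^{12}$, described by polynomials with rational coefficients, is an \ats. The same is true of $(P_m)$ and $(A_m)$ for each $2\leq m\leq\infty$. This remains so if $T$ is known to be contractible, locally connected by analytic paths and equal to the closure of its interior.
\end{mthm}

\subsubsection{Cones and horns}
For a non-empty compact polyhedron $X\subset\R^d$ write
$$
\Cone(X):=\{(r,ru):\ r\geq0,\ u\in X\},\qquad C_X:=\Cone(X)\cap\{r\leq\tfrac12\}.
$$
In \S\ref{horns} we construct an explicit semialgebraic homeomorphism $\Theta$ of $\R^{1+d}$ that bends the cone $C_X$ into a \emph{horn} $\Theta(C_X)$.

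\begin{cor}\label{ch}
Let $X\subset\R^d$ be a compact $d$-dimensional PL manifold with boundary. Each of the properties $(P_m)$ and $(A_m)$ holds for $C_X$ if and only if $X$ is $\F$-acyclic below $m$, and holds for $\Theta(C_X)$ if and only if $X$ is $(m-1)$-connected. Moreover, $C_X$ is an \ats\ if and only if $X$ is $\F$-acyclic, and $\Theta(C_X)$ is an \ats\ if and only if $X$ is contractible.
\end{cor}

\begin{examples}
If $X$ is connected, both sets in Corollary \ref{ch} are locally connected by analytic paths (Remark \ref{lc}).

(i) The polyhedron $\{(r,z)\in\R\times\R^2:\ r\leq\|z\|_\infty\leq2r\leq1\}$ is the cone over an annulus. It does not have $(A_2)$, so it is a counterexample to Conjecture \ref{conj}.

(ii) If $X$ is a regular neighborhood of $\sph^m$, then $C_X$ has $(P_m)$ but not $(A_{m+1})$. Thus no fixed dimension of the domain suffices to test all targets.

(iii) Let $X\subset\R^5$ be a regular neighborhood of a circle with a disc attached by a map of degree $3$. Then $C_X$ is an \ats\ and has $(P_\infty)$, but the semialgebraically homeomorphic set $\Theta(C_X)$ does not have $(A_2)$. In particular, maps from a disc to $C_X$ cannot always be pushed into its interior. If the degree $3$ is replaced by $2$, the cone $C_X$ itself fails $(A_2)$.
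\end{examples}

We do not claim a criterion for each individual polyhedron, and we do not study approximation of derivatives.

\subsection{Structure of the article}
Section \ref{s2} contains the tools. The central one is Lemma \ref{ext}: maps into an $\F$-acyclic space extend after blowing up the domain. That real blow-ups kill $2$-divisible cohomology is known for the space of real places of $\R(x,y)$ \cite{ban}. To handle arbitrary fundamental groups we adapt the description of the plus construction by gropes \cite{bc}. In Section \ref{s3} we use this lemma to approximate by rational maps with small polar sets, and then remove the poles. Section \ref{s4} contains the two obstructions, and Section \ref{s5} the proofs of the main theorems. The passage to non-compact domains is deferred to Appendix \ref{app}.

\section{Basic concepts and preliminary results}\label{s2}

\subsection{Star neighborhoods}
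Let $T\subset\R^n$ be a triangulated compact polyhedron. The \emph{carrier} of a point is the simplex that contains it in its relative interior. Let $V_\tau$ be the set of points whose carrier has $\tau$ as a face. A \emph{star neighborhood with center $t\in T$} is a set $t+\rho(V_\tau-t)$, where $\tau$ is the carrier of $t$ and $0<\rho\leq1$. These sets form a basis of open neighborhoods of $t$ in $T$ and are contained in $V_\tau$. Hence:
\begin{equation}\label{star}
\text{\em the center of a star neighborhood lies in the carrier of each of its points.}
\end{equation}
By Lebesgue's lemma, for each $\veps>0$ there is $0<\omega(\veps)<\veps$ such that every non-empty subset of $T$ of diameter $\leq\omega(\veps)$ lies in a star neighborhood of diameter $<\veps$.

\begin{lem}\label{links}
If the boundary links of $T$ are $\F$-acyclic below $m$ (respectively, $(m-1)$-connected), then so is $V\cap\Int(T)$ for every star neighborhood $V$.
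\end{lem}
\begin{proof}
Up to a homothety, $V=V_\tau$. The set $V_\tau\cap\Int(T)$ deformation retracts onto the order complex of the poset of those simplices containing $\tau$ that are not in $\partial T$. The order complex of all simplices containing $\tau$ is a cone. Delete from it the simplices $\sigma\subset\partial T$, one at a time and by increasing dimension. When $\sigma$ is deleted, it is minimal in the remaining poset and nothing above it has been deleted. So the complex $Y$ before the deletion is obtained from the complex $Y'$ after it by attaching a cone over a subcomplex $L\cong\Lk(\sigma)$. The exact sequence
$$
\widetilde H_i(L)\to\widetilde H_i(Y')\to\widetilde H_i(Y)
$$
gives the homological statement by induction. For the other statement use the same sequence with integer coefficients, together with the theorems of van Kampen and Hurewicz.
\end{proof}

\begin{remark}\label{lc}
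Suppose that a compact semialgebraic set $T=\cl(\Int(T))$ has connected boundary links. By Lemma \ref{links}, each point has small open semialgebraic neighborhoods $V\subset T$ in which $V\cap\Int(T)$ is connected and dense. Any two points in the closure of a connected open semialgebraic set are joined by a Nash path that otherwise stays in that set \cite[Main Thm.1.8]{fe}. So $T$ is locally connected by analytic paths.
\end{remark}

\subsection{Extension after blowing up}
Let $W$ be a compact metric space and $a:W\to\C$ a continuous function. The \emph{blow-up} of $W$ along $a$ is
$$
W[a]:=\{(x,\zeta)\in W\times\sph^1:\ a(x)=\zeta\,\overline{a(x)}\}.
$$
The fiber of the projection $W[a]\to W$ is the point $a/\bar a$ where $a\neq0$, and the whole circle where $a=0$. A \emph{tower} $\pi:W'\to W$ is a finite composition of such projections.

\begin{lem}[Extension lemma]\label{ext}
Let $1\leq m<\infty$ and let $U\subset\R^n$ be an open set that is $\F$-acyclic below $m$. Let $W$ be a compact metric space of dimension $\leq m$, $C\subset W$ a closed set and $\phi:C\to U$ a continuous map. Then there are a tower $\pi:W'\to W$ and a continuous map $W'\to U$ that agrees with $\phi\circ\pi$ on $\pi^{-1}(C)$.
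\end{lem}
\begin{proof}
Call an inclusion $Y\subset Y'$ of CW complexes \emph{removable} if it has the following property. For every compact metric pair $(W,C)$, of any dimension, and every map $\psi:W\to Y'$ with $\psi(C)\subset Y$, there are a tower $\pi:W'\to W$ and a map $W'\to Y$ that agrees with $\psi\circ\pi$ on $\pi^{-1}(C)$. A composition of removable inclusions is removable.

\noindent{\sc Step 1. Cells attached along squares.}
Regard $\sph^k$, for $k\geq1$, as the unit sphere of $\C\times\R^{k-1}$ with base point $(1,0)$. Put $\theta(z,y):=(z^2/|z|,y)$, with $\theta(0,y):=(0,y)$. This is a self-map of degree $2$. We claim: {\em if $Y'$ is obtained from $Y$ by attaching a $(k+1)$-cell along $\gamma\circ\theta$, for some $\gamma:\sph^k\to Y$, then $Y\subset Y'$ is removable}.

Let $W_1$ and $C_1$ be the preimages under $\psi$ of the closed ball and of the sphere of radius $\frac12$ in the cell. Write $2\psi|_{C_1}=(z,y):C_1\to\sph^k$. Extend $z$ to a continuous function $a:W\to\C$. A closed hemisphere is an absolute retract, so $(|z|,y)$ extends to a map
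$$
(\rho,y):W_1\to\{(\rho,y)\in\R\times\R^{k-1}:\ \rho\geq0,\ \rho^2+\|y\|^2=1\}.
$$
On the part of $W[a]$ over $W_1$ take the map $(x,\zeta)\mapsto\gamma(\rho(x)\zeta,y(x))$. Over $C_1$ it equals $\gamma\circ\theta\circ(z,y)$. Over $(W\setminus W_1)\cup C_1$ take $\psi$ followed by the radial retraction onto $Y$. The two maps agree over $C_1$, which proves the claim.

\noindent{\sc Step 2. Killing a homotopy group.}
We claim: {\em if $Y$ is $(k-1)$-connected and $H_k(Y;\F)=0$, where $k\geq1$, there is a removable inclusion $Y\subset Y^+$ that induces an isomorphism in $\F$-homology, with $Y^+$ $k$-connected}.

The quotient of $\pi_k(Y)$ by the subgroup generated by the squares is $H_k(Y;\F)=0$. So every element of $\pi_k(Y)$ can be written as a product of squares, and we fix one such expression for each. Let $E_0$ be a wedge of $k$-spheres indexed by $\pi_k(Y)$ and let $e:E_0\to Y$ be the tautological map. Define $b:E_0\to E_0$ as follows. The sphere indexed by $\gamma=\gamma_1^2\cdots\gamma_r^2$ is pinched to a wedge of $r$ spheres, and the $l$th of these is mapped by $\theta$ to the sphere indexed by $\gamma_l$. Then $e\circ b\simeq e$, and $b$ is zero on reduced $\F$-homology.

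Thus the mapping telescope $E$ of the iterates of $b$ is $\F$-acyclic and $(k-1)$-connected, and $e$ extends to a map $e:E\to Y$ that is onto on $\pi_k$. Let $Y^+$ be its mapping cone. It has the $\F$-homology of $Y$. It is $k$-connected, by van Kampen's theorem if $k=1$ and by Hurewicz's theorem if $k\geq2$.

Let $\psi:W\to Y^+$ be given. Its image lies in the mapping cone of $e|_{E'}$ for a finite subcomplex $E'\subset E$. A finite part of the telescope deformation retracts onto a copy of $E_0$, and $e\simeq e\circ b$. Hence $e|_{E'}$ is homotopic to a map that factors through a finite wedge of $k$-spheres, each of them mapped to $Y$ by some $\gamma_l\circ\theta$. Let $Y''$ be obtained from $Y$ by attaching cells along these finitely many maps. As $e|_{E'}$ is null-homotopic in $Y''$, its mapping cone admits a map to $Y''$ that is the identity on $Y$. Compose $\psi$ with this map and apply Step 1 to each cell. The claim follows.

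\noindent{\sc Conclusion.}
Triangulate $U$ and apply Step 2 for $k=1,\ldots,m-1$. We get a removable inclusion of $U$ into an $(m-1)$-connected CW complex $Y$. As $\dim W\leq m$, the map $\phi$ extends to a map $W\to Y$. Removability gives the statement.
\end{proof}

We shall use towers over a closed ball $\B\subset\R^p$ in the following form. Continuous functions $a_j:\B\times(\sph^1)^{j-1}\to\C$ define the sets $W_0:=\B$ and
$$
W_j:=\{(x,\zeta)\in\B\times(\sph^1)^j:\ a_i=\zeta_i\bar a_i\text{ for }i=1,\ldots,j\}.
$$
We write $W_j|A$ for the part of $W_j$ over $A\subset\B$.

\begin{remark}[Stability]\label{stab}
Let $A$ be compact. As $\eta\to0$, the compact sets
$$
\{(x,\zeta):\ \dist(x,A)\leq\eta,\ |a_i-\zeta_i\bar a_i|\leq2\eta\text{ for }i\leq j\}
$$
decrease to $W_j|A$. If functions $\tilde a_i$ satisfy $|\tilde a_i-a_i|\leq\eta$, the displayed set contains the part of the corresponding $\widetilde W_j$ over the $\eta$-neighborhood of $A$. Consequently, if a continuous map on $\B\times(\sph^1)^j$ satisfies an open condition on $W_j|A$, it still does after a small perturbation of the $a_i$ and a small enlargement of $A$.
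\end{remark}

\subsection{Avoiding complex sets of codimension two}
The next lemma is a real form of a standard argument with Gromov's spray of shears \cite[0.5.B(iii)]{gr}.

\begin{lem}\label{shear}
Let $q_0,\ldots,q_s\in\R[x_1,\ldots,x_p]$ have no common factor and no common zero in $\B$, and let $F\subset\B$ be finite. There is a polynomial map $\Phi:\R^p\to\R^p$, as close as wanted to the identity on $\B$ and fixing each point of $F$, such that $q_0\circ\Phi,\ldots,q_s\circ\Phi$ generate the unit ideal.
\end{lem}
\begin{proof}
Let $Z\subset\C^p$ be the common zero set of the $q_i$, so $\dim Z\leq p-2$. We may assume $Z\neq\varnothing$. Let $y\in\B$. For a generic $v\in\R^p$, the complex projective line through $y$ with direction $v$ misses the projective closure of $Z$. The projection along $v$ then maps $Z$ onto a closed algebraic set that misses the image of $y$. So there is a real polynomial $q$, invariant under translation by $v$, that vanishes on $Z$ but not at $y$. The shears $x\mapsto x+\tau q(x)v$, for $\tau\in\C$, are bijections of $\C^p$ that fix $Z$ pointwise. They therefore preserve $\C^p\setminus Z$.

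By compactness we can choose $L$ such pairs $(q,v)$ so that the vectors $q(y)v$ span $\R^p$ at every $y\in\B$. Composing the shears gives a real polynomial map $\Sigma(y,\tau)$ with
$$
\Sigma(y,0)=y,\qquad\Sigma((\C^p\setminus Z)\times\C^L)\subset\C^p\setminus Z.
$$
For $y\in\B$ it is submersive in $\tau$ at $\tau=0$. By the implicit function theorem there are $\eta>0$ and a continuous real map $\tau(y,y')$, defined when $\dist(y,\B)<\eta$ and $\|y-y'\|<\eta$, with $\Sigma(y,\tau(y,y'))=y'$.

Let $c$ be the center of $\B$ and put $\lambda_k(x):=c+\frac kN(x-c)$, with $N$ large. Start with $\Phi_0:=c$ and define $\Phi_{k+1}:=\Sigma(\Phi_k,\tau_k)$. Here $\tau_k$ is a polynomial map that is close to $\tau(\Phi_k,\lambda_{k+1})$ on $\B$ and agrees with it on $F$. By induction, $\Phi_k$ is as close as wanted to $\lambda_k$ on $\B$, agrees with it on $F$, and satisfies $\Phi_k(\C^p)\cap Z=\varnothing$. Take $\Phi:=\Phi_N$ and apply the Nullstellensatz.
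\end{proof}

\subsection{Horns}\label{horns}
Let $X\subset\R^d$ be a non-empty compact polyhedron. A linear map $(r,z)\mapsto(r,\lambda z+rb)$ takes $\Cone(X)$ to $\Cone(\lambda X+b)$. We regard such a map as the first part of $\Theta$, and so we may assume:
\begin{itemize}
\item $X\subset[1,M]^d$ for an integer $M\geq2$.
\item The set $X^{(2)}$ of points at distance $\leq2$ from $X$ in the norm $\|\cdot\|_\infty$ retracts onto $X$.
\end{itemize}
For $0<r\leq\frac12$ let $\eta_r$ be the increasing homeomorphism of $\R$ that is the identity outside $(0,(M+1)r)$, satisfies
$$
\eta_r(kr)=r^{M+1-k}\qquad(k=1,\ldots,M),
$$
and is affine on each interval $[kr,(k+1)r]$. Put $\eta_r:=\id$ for $r\leq0$ and $\eta_r:=\eta_{1/2}$ for $r\geq\frac12$. Then
$$
\Theta(r,z):=(r,\eta_r(z_1),\ldots,\eta_r(z_d))
$$
is a semialgebraic homeomorphism of $\R^{1+d}$. All coordinates of a point of $\Theta(C_X)$ other than the origin are positive. For $0<r<1$ and $z_1,\ldots,z_d>0$ define
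$$
\Lambda(r,z):=\Big(M+1-\frac{\log z_l}{\log r}\Big)_{l=1,\ldots,d}.
$$
If $k\leq u_l\leq k+1$, then $\eta_r(ru_l)$ lies between $r^{M+1-k}$ and $r^{M-k}$. Therefore
\begin{equation}\label{log}
\|\Lambda(\Theta(r,ru))-u\|_\infty\leq1\qquad(u\in X,\ 0<r\leq\tfrac12).
\end{equation}

\section{Polynomial maps with values in polyhedra}\label{s3}

This section proves the constructive part of Main Theorem \ref{pl}.

\begin{prop}\label{main}
Let $T\subset\R^n$ be a compact polyhedron whose boundary links are $\F$-acyclic below $m$. Let $K\subset\R^p$ be a compact set of dimension $\leq m$, $F\subset K$ a finite set, $f:K\to T$ a continuous map and $\veps>0$. There is a polynomial map $g:\R^p\to\R^n$ such that $g(K)\subset T$, $\|g-f\|\leq\veps$ on $K$ and $g=f$ on $F$.
\end{prop}
\begin{proof}
We may assume that $m$ is finite and $F\neq\varnothing$.

\noindent{\sc Step 0. Choice of scales.}
Let $\B$ be a closed ball that contains $K$ in its interior, and extend $f$ to a continuous map $\B\to\R^n$. Choose $\delta>0$ such that:
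\begin{itemize}
\item $5\delta\leq\omega(\veps/2)$.
\item For each $x\in F$, the points of $T$ at distance $\leq3\delta$ from $f(x)$ lie in a star neighborhood with center $f(x)$ and diameter $<\veps/2$.
\end{itemize}
Put $N:=3^p$, $\delta_N:=\delta$ and $\delta_{c-1}:=\omega(\delta_c)/3$ for $c=N,\ldots,1$.

Tile $\R^p$ by a grid of closed cubes of side $\mu$. Give each cube one of the colors $1,\ldots,N$, according to the class modulo $3$ of its position. For a cube $D$ let $O_D$ be the concentric open cube of side $2\mu$. The sets $O_D$ of a given color are pairwise disjoint. Put $\Delta:=2N\diam(O_D)$, and take $\mu$ so small that $f$ oscillates by at most $\delta_0$ on subsets of $\B$ of diameter $\leq4\Delta$.

\noindent{\sc Step 1. Moving $f$ into $\Int(T)$ after blowing up.}
Let $K_c$ be the part of $K$ covered by the cubes of color $\leq c$. By induction on $c$ we construct functions $a_1,\ldots,a_J$ and cubes $D_1,\ldots,D_J$, of non-decreasing colors $\leq c$, such that, with $O_j:=O_{D_j}$:
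\begin{itemize}
\item[(a)] $a_j(x,\zeta)=1$ whenever $x\notin O_j$.
\item[(b)] $\dim(W_j|K)\leq m$ for each $j$.
\item[(c)] There is a continuous map $G_c:W_J|K_c\to\Int(T)$ with $\|G_c(x,\zeta)-f(x)\|<\delta_c$.
\end{itemize}
For $c=0$ take $J=0$. Assume the construction done for $c-1$, and let $D$ be a cube of color $c$ that meets $K$. The union of $f(K\cap D)$ and $G_{c-1}(W_J|(K_{c-1}\cap D))$ has diameter $\leq3\delta_{c-1}$. So it lies in a star neighborhood $V$ of diameter $<\delta_c$. By Lemma \ref{links} we can apply Lemma \ref{ext} to
$$
U:=V\cap\Int(T),\qquad W:=W_J|(K\cap D),\qquad C:=W_J|(K_{c-1}\cap D)
$$
and the map $G_{c-1}$. By Tietze's theorem, extend the functions that define the resulting tower so that they equal $1$ for $x\notin O_D$. Append them to the list, each with the cube $D$.

Do this for all cubes of color $c$ that meet $K$. Over $D$, the new coordinates that belong to the other cubes are equal to $1$. Hence the extensions given by Lemma \ref{ext} combine with $G_{c-1}$ into a map $G_c$ as in (c).

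To obtain (b) we perturb the new functions one after the other. Suppose $\dim(W_{j-1}|K)\leq m$ and let $\eta>0$ be small. The sets $\{\operatorname{Re}a_j\geq\eta\}$ and $\{\operatorname{Re}a_j\leq-\eta\}$ are separated in $W_{j-1}|K$ by a closed set of dimension $\leq m-1$ (see \cite{en}). Change $\operatorname{Re}a_j$ between these two sets, by at most $2\eta$, so that it vanishes exactly on the separating set. Extend this change by Tietze's theorem, keeping (a). Now $W_j|K$ is the union of a closed set, which is the product of $\sph^1$ and a set of dimension $\leq m-1$, and of a set homeomorphic to an open subset of $W_{j-1}|K$. So it has dimension $\leq m$. By Remark \ref{stab}, applied to a continuous extension of $G_c$, property (c) is preserved.

\noindent{\sc Step 2. A rational approximation with small polar sets.}
Take $c=N$, so that $K_c=K$, and put $I_j:=\{i<j:\ O_i\cap O_j\neq\varnothing\}$. On $W_{j-1}$ the function $a_j$ depends only on $x$ and on the $\zeta_i$ with $i\in I_j$. Indeed, $a_j=1$ if $x\notin O_j$, and $\zeta_i=1$ for all $i\notin I_j$ if $x\in O_j$. We redefine $a_j$ outside $W_{j-1}$ so that it depends only on these variables everywhere. This does not change the tower.

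Approximate $a_j$ by a complex polynomial $\tilde a_j$ in $x$ and the $\zeta_i,\bar\zeta_i$ with $i\in I_j$. Approximate $G_N$ by a real polynomial map $P$ in $x$ and the real and imaginary parts of $\zeta$. By Remark \ref{stab} we can do this in such a way that, for a small closed neighborhood $K^+=\{\dist(\cdot,K)\leq\eta\}\subset\B$:
\begin{itemize}
\item[(d)] On $\widetilde W_J|K^+$, the map $P$ has its values in $\Int(T)$ and $\|P-f\|<\delta$.
\item[(e)] $\tilde a_j$ does not vanish on $\widetilde W_{j-1}|(\B\setminus O_j)$.
\end{itemize}
Let $L\geq1$ bound the degrees of $P$ and the $\tilde a_j$. Define recursively
$$
A_j(x):=\tilde a_j(x,\zeta(x))\prod_{i\in I_j}Q_i(x)^L,\qquad Q_j:=A_j\bar A_j,\qquad\zeta_j(x):=\frac{A_j(x)^2}{Q_j(x)}.
$$
Then $A_j$ is a complex polynomial in $x$, and $Q_j$ is a non-negative real polynomial. Adding a small constant to $\tilde a_j$ at each stage, we may assume that $Q_j$ has no zero in $F$. In particular $Q_j\neq0$. On the dense subset of $\B$ where $Q_1\cdots Q_j\neq0$ we have $(x,\zeta_1(x),\ldots,\zeta_j(x))\in\widetilde W_j$.

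Let $Z_j:=\B\cap\{Q_j=0\}$. We claim:
\begin{equation}\label{small}
Z_j\subset O_j\cup\bigcup_{i\in I_j}Z_i.
\end{equation}
Let $x\in\B$ lie outside the right-hand side. By density and compactness, there is a point of $\widetilde W_{j-1}$ over $x$ whose coordinates of index $i\in I_j$ are the $\zeta_i(x)$. By (e), $A_j(x)\neq0$, as claimed.

Iterating \eqref{small}, we see that $Z_j$ is covered by chains $O_j,O_{i_1},O_{i_2},\ldots$ with $j>i_1>i_2>\cdots$, in which consecutive sets meet. The colors do not increase along a chain, and consecutive sets of equal color coincide. So a chain contains at most $N$ different sets, and $\diam(Z_j)\leq\Delta$.

Let $R_1,\ldots,R_s$ be the list of the polynomials $Q_j^L$ and of the polynomials $\|x-x_0\|^2$ with $x_0\in F$. From now on write $Z_\beta:=\B\cap\{R_\beta=0\}$, $Z:=\bigcup_\beta Z_\beta$ and $Q:=R_1\cdots R_s$. Then
$$
G(x):=P(x,\zeta(x))=\frac{A(x)}{Q(x)}
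$$
for a real polynomial map $A$ that vanishes on $F$. By (d):
\begin{equation}\label{G}
\cl(G(K^+\setminus Z))\text{ is a compact subset of }\Int(T),\qquad\sup_{K^+\setminus Z}\|G-f\|<\delta.
\end{equation}
Each $Z_\beta$ has diameter $\leq\Delta$. Each point of $F$ is one of the sets $Z_\beta$ and belongs to no other.

\noindent{\sc Step 3. Removing the poles.}
Let $N_\beta$ be the open $\frac\Delta2$-neighborhood in $\B$ of the union of those $Z_\gamma$ that meet $Z_\beta$. Its diameter is $\leq4\Delta$. Put
$$
w_\beta:=\prod_{\gamma:\ Z_\gamma\cap Z_\beta=\varnothing}R_\gamma.
$$
These polynomials are non-negative on $\B$ and have the following properties.
\begin{itemize}
\item[(f)] $w_\beta>0$ on $Z_\beta$, so $Q,w_1,\ldots,w_s$ have no common zero in $\B$.
\item[(g)] $w_\beta\leq C_0Q$ on $\B\setminus N_\beta$ for a constant $C_0$, because the factors of $Q$ missing from $w_\beta$ do not vanish on this compact set.
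\item[(h)] If $Z_\beta=\{x_0\}$ with $x_0\in F$, then $w_\gamma(x_0)=0$ for all $\gamma\neq\beta$.
\end{itemize}
We may also assume that $Q,w_1,\ldots,w_s$ have no common factor. Indeed, by (f) their greatest common divisor $R$ can be taken positive on $\B$. Divide them by $R$, and multiply $A$ by a polynomial close to $1/R$ on $\B$. This multiplies $G$ by a function close to $1$, so \eqref{G} and (f)--(h) are preserved.

The set
$$
Y_\beta:=\{y\in T:\ \|y-f(x)\|\leq2\delta\text{ for some }x\in N_\beta\}
$$
has diameter $\leq5\delta$. Let $t_\beta$ be the center of a star neighborhood of diameter $<\veps/2$ that contains $Y_\beta$, or any point of $T$ if $Y_\beta=\varnothing$. If $Z_\beta=\{x_0\}$ with $x_0\in F$, Step 0 allows us to take $t_\beta:=f(x_0)$.

We claim: {\em there is $\kappa>0$ such that, for all $x\in K^+$, $\lambda_0>0$ and $0<\lambda_\beta\leq2\kappa\lambda_0$, the point
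\begin{equation}\label{mean}
\frac{\lambda_0A(x)+\sum_\beta\lambda_\beta w_\beta(x)t_\beta}{\lambda_0Q(x)+\sum_\beta\lambda_\beta w_\beta(x)}
\end{equation}
belongs to $T$ and is at distance $\leq\frac9{10}\veps$ from $f(x)$}.

The denominator is positive by (f), and $K^+\setminus Z$ is dense in $K^+$. So we may assume $x\notin Z$. Then \eqref{mean} is the mean of $G(x)$, with weight $\lambda_0Q(x)$, and of the points $t_\beta$, with weights $\lambda_\beta w_\beta(x)$. Let $y$ be the mean, with the same weights, of $G(x)$ and of those $t_\beta$ with $x\notin N_\beta$. By (g), $\|y-G(x)\|\leq2\kappa sC_0\diam(T)$. By \eqref{G}, if $\kappa$ is small (independently of $x$), then $y\in T$ and $\|y-f(x)\|\leq2\delta$.

For each remaining index $\beta$ we have $x\in N_\beta$, so $y\in Y_\beta$. Thus $\|t_\beta-y\|<\veps/2$ and, by \eqref{star}, $t_\beta$ lies in the carrier of $y$. The point \eqref{mean} is a convex combination of $y$ and these $t_\beta$. It therefore lies in the carrier of $y$, at distance $\leq\veps/2+2\delta\leq\frac9{10}\veps$ from $f(x)$. This proves the claim.

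\noindent{\sc Step 4. Removing the denominator.}
Apply Lemma \ref{shear} to $Q,w_1,\ldots,w_s$. We obtain a polynomial map $\Phi$ that fixes $F$ and satisfies $\Phi(K)\subset K^+$ and $\|f\circ\Phi-f\|\leq\veps/10$ on $K$, together with polynomials $v_0,\ldots,v_s$ such that
$$
v_0\,(Q\circ\Phi)+\sum_\beta v_\beta\,(w_\beta\circ\Phi)=1.
$$
The polynomial $S:=Q\circ\Phi+\kappa\sum_\beta w_\beta\circ\Phi$ is positive on $K$. Let $u$ be a polynomial close to $1/S$ on $K$, and put
$$
\lambda_0:=u+(1-uS)v_0,\qquad\lambda_\beta:=\kappa u+(1-uS)v_\beta.
$$
Then $\lambda_0\,(Q\circ\Phi)+\sum_\beta\lambda_\beta\,(w_\beta\circ\Phi)=1$ identically. If $u$ is close enough to $1/S$, then $0<\lambda_\beta\leq2\kappa\lambda_0$ on $K$. Define the polynomial map
$$
g:=\lambda_0\,(A\circ\Phi)+\sum_\beta\lambda_\beta\,(w_\beta\circ\Phi)\,t_\beta.
$$
For $x\in K$, the value $g(x)$ is a point of the form \eqref{mean} at $\Phi(x)$. So $g(K)\subset T$ and $\|g-f\|\leq\veps$ on $K$. At a point $x_0\in F$ both $A$ and $Q$ vanish, and (h) gives $g(x_0)=f(x_0)$.
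\end{proof}

\section{Obstructions for cones and horns}\label{s4}

In this section $X\subset\R^d$ is a non-empty compact polyhedron and $T\subset\R^j\times\R^{1+d}$ is a compact semialgebraic set. The last $1+d$ components of a map $g$ to $T$ are denoted by $g_0,\ldots,g_d$.

\subsection{Cones}
An analytic map into a cone lifts to its base after blowing up the domain, and blow-ups have degree one modulo $2$.

\begin{prop}\label{cone}
If $T$ coincides with $\R^j\times\Cone(X)$ near the origin and has $(A_m)$, then $X$ is $\F$-acyclic below $m$.
\end{prop}
\begin{proof}
Let $\Sigma$ be a connected compact Nash manifold without boundary of dimension $i<m$. Let $\phi:\Sigma\to X$ be continuous and fix $u_0\in X$. For a small $r>0$ define $f:\Sigma\times[-2,2]\to T$ by
$$
f(s,\tau):=\begin{cases}(0,\ r\tau,\ r\tau\phi(s))&\text{if }\tau\geq0,\\(0,\ r|\tau|,\ r|\tau|u_0)&\text{if }\tau\leq0.\end{cases}
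$$
Let $g$ be a close analytic approximation of $f$ with values in $T$. Then $(g_0,\ldots,g_d)$ has its values in $\Cone(X)$, and $g_0>0$ on the slices $\Sigma\times\{\pm1\}$.

Put $\Omega:=\Sigma\times(-2,2)$, which is relatively compact in a manifold on which $g$ is analytic. By principalization \cite[Thm.1.10]{bm}, there is a finite composition $\pi:\Omega'\to\Omega$ of analytic blow-ups with smooth centers that is an isomorphism over $\{g_0\neq0\}$ and makes the ideal $(g_0,\ldots,g_d)$ locally principal. So $[g_0:\cdots:g_d]$ extends to a continuous map $\Psi:\Omega'\to\R{\mathbb P}^d$. As $\pi^{-1}(\{g_0\neq0\})$ is dense, $\Psi$ has its values in $X\subset\R^d\subset\R{\mathbb P}^d$.

The map $\pi$ is proper. Let $\pi^!:H_i(\Omega;\F)\to H_i(\Omega';\F)$ be the Poincar\'e dual of $\pi^*$ on cohomology with compact supports. Since $\pi$ is an isomorphism over a neighborhood of each slice, $\pi^!$ sends the class of the slice to the class of its lift. The two slices are homologous, so their lifts are homologous too. The restrictions of $\Psi$ to these lifts are close, hence homotopic in $X$, to $\phi$ and to the constant map $u_0$. Thus $\phi_*[\Sigma]$ equals the image of $[\Sigma]$ under a constant map.

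The group $H_i(X;\F)$ is generated by classes $\phi_*[\Sigma]$ with $\Sigma$ a closed smooth manifold \cite{th}, and $\Sigma$ can be taken Nash \cite[Ch.14]{bcr}. Hence $\widetilde H_i(X;\F)=0$.
\end{proof}

\subsection{Horns}
The base of a horn is recorded by the relative orders of magnitude of the coordinates. For analytic maps these orders can be measured on small balls, where they no longer degenerate.

\begin{prop}\label{horn}
If $T$ coincides with $\R^j\times\Theta(C_X)$ near the origin and has $(A_m)$, then $X$ is $(m-1)$-connected.
\end{prop}
\begin{proof}
Normalize $X$ as in \S\ref{horns}. Let $i<m$ and let $\phi:\sph^i\to X$ be continuous. Let $B_1\subset B_2$ be the closed balls of $\R^{i+1}$ of radii $1$ and $2$. For a small $r>0$ define $f:B_2\to T$ by
$$
f(x):=\big(0,\ \Theta(r\|x\|,\ r\|x\|\phi(x/\|x\|))\big),\qquad f(0):=0.
$$
Let $g:B_2\to T$ be a close analytic approximation. Then $\hat g:=(g_0,\ldots,g_d)$ has its values in $\Theta(C_X)$. So the functions $g_l$ are non-negative and have the same zero set in $B_2$, which does not meet $\sph^i$. By \eqref{log}, $\Lambda\circ\hat g$ is within distance $1$ of $X$ wherever $g_0>0$, and within distance $\frac32$ of $\phi$ on $\sph^i$. (Distances in $\R^d$ are measured with $\|\cdot\|_\infty$.)

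For $0<\rho<1$ and $x\in B_1$ put
$$
M_l(x):=\max_{\|y-x\|\leq\rho}g_l(y),\qquad v:=\Lambda(M_0,\ldots,M_d).
$$
The $M_l$ are continuous, and they are positive by the identity principle. So $v$ is continuous on the whole ball $B_1$.

\noindent{\sc Step 1. The maxima are almost attained simultaneously.}
We claim: {\em there is $\kappa>0$ such that, for all small $\rho$ and all $x\in B_1$, some point $y$ with $\|y-x\|\leq\rho$ satisfies $g_l(y)\geq\kappa M_l(x)$ for every $l$}.

By compactness there is $L$ such that the Taylor polynomial $p_l$ of degree $L$ of $g_l$ at $x$ has coefficient norm bounded below, uniformly in $x\in B_1$. On the ball with center $x$ and radius $\rho$ we thus have
$$
\max|p_l|\geq c\rho^L,\qquad|g_l-p_l|\leq C\rho^{L+1},
$$
with $c,C>0$ independent of $x$ and $\rho$. Again by compactness, there is $\kappa>0$ such that any $d+1$ polynomials of degree $\leq L$ satisfy
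$$
\max\Big|\prod_lp_l\Big|\geq2\kappa\prod_l\max|p_l|
$$
on the unit ball. By affine invariance the same holds on every ball. At a point $y$ where the product has maximal absolute value, $|p_l(y)|\geq2\kappa\max|p_l|$ for every $l$. The claim follows for small $\rho$.

\noindent{\sc Step 2. The map $v$ stays near $X$.}
Let $x$ and $y$ be as in Step 1. Each $\log M_l(x)$ differs from $\log g_l(y)$ by at most $|\log\kappa|$, and the quotients $\log g_l(y)/\log g_0(y)$ lie in $[1,M]$. Hence
$$
\|v(x)-\Lambda(\hat g(y))\|_\infty\leq\frac{(M+1)|\log\kappa|}{|\log M_0(x)|}.
$$
Choose $\tau>0$, independently of $\rho$, such that the right-hand side is $\leq1$ when $M_0(x)\leq2\tau$, and such that $g_0\geq\tau$ on $\sph^i$. For small $\rho$, the inequality $g_0(x)\leq\tau$ implies $M_0(x)\leq2\tau$, and hence $v(x)\in X^{(2)}$. On the compact set $B_1\cap\{g_0\geq\tau\}$ all the $g_l$ are positive, so $v$ tends uniformly to $\Lambda\circ\hat g$ as $\rho\to0$.

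\noindent{\sc Conclusion.}
For small $\rho$ we have $v(B_1)\subset X^{(2)}$ and $\|v-\phi\|_\infty\leq2$ on $\sph^i$. The linear homotopy from $\phi$ to $v|_{\sph^i}$ stays in $X^{(2)}$, so $\phi$ is null-homotopic in $X^{(2)}$. As $X^{(2)}$ retracts onto $X$, the map $\phi$ is null-homotopic in $X$.
\end{proof}

\section{Proofs of the main theorems}\label{s5}

\subsection{Making a link visible}\label{point}
Let $T=\cl(\Int(T))\subset\R^n$ be a compact polyhedron and let $\sigma\subset\partial T$ be a simplex of dimension $j$. We claim: {\em there is a PL homeomorphism $h$ of $\R^n$ such that $h(T)$ coincides near the origin with $\R^j\times\Cone(X)$, where $X$ is homeomorphic to $\Lk(\sigma)$}.

Take affine coordinates centered at a point in the relative interior of $\sigma$. Near this point $T=\R^j\times E$, where $E\subset\R^{n-j}$ is a closed polyhedral cone over $\Lk(\sigma)$, different from $\{0\}$ and from $\R^{n-j}$. Choose linear coordinates $(r,z)$ on $\R^{n-j}$ such that $(-1,0)\notin E$. Then $r\geq-c\|z\|_1$ on $E$ for some $c>0$. The PL homeomorphism
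$$
(r,z)\mapsto(r+(c+1)\|z\|_1,\ z)
$$
maps $E$ onto a polyhedral cone contained in $\{r\geq\|z\|_1\}$. Such a cone has the form $\Cone(X)$. Its product with the identity of $\R^j$ gives the claim.

\subsection{Proof of Main Theorem \ref{pl}}
Condition (i) is invariant under PL homeomorphisms. Indeed, the boundary links of a subdivision are the original boundary links together with some of their iterated suspensions. So Proposition \ref{main} gives (i)$\Rightarrow$(ii) and the statement about interpolation. The implication (ii)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(i) follows from \S\ref{point} and Proposition \ref{cone}. For $m=\infty$, Lemma \ref{nc}(2) gives (ii)$\Rightarrow$(iv), and (iv)$\Rightarrow$(iii) was noted in the Introduction.\qed

\subsection{Proof of Main Theorem \ref{sa}}
We may assume that $T$ is a polyhedron. Suppose (i) holds. By Lemma \ref{links}, the sets $V\cap\Int(T)$ are $(m-1)$-connected. So the extension problems in Step 1 of the proof of Proposition \ref{main} can be solved without blowing up. Hence every continuous map $K\to T$ with $\dim K\leq m$ is a uniform limit of continuous maps $K\to\Int(T)$. This property passes to $h(T)$, and Weierstrass' theorem gives (ii). If $m=\infty$, apply the property to the identity of $T$; then Lemma \ref{nc}(1) gives (iv).

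Each of (ii) and (iv) implies (iii). Finally, suppose (iii) holds and let $\sigma\subset\partial T$ be a simplex. Compose the homeomorphism of \S\ref{point} with $\id_{\R^j}\times\Theta$. By Proposition \ref{horn}, $\Lk(\sigma)$ is $(m-1)$-connected.\qed

\subsection{Proof of Corollary \ref{ch}}
Triangulate $C_X$ with the apex as a vertex. Its link is $X$. Away from the apex, $C_X$ is a PL manifold with boundary, so all other boundary links are balls. The conditions on $X$ are therefore sufficient by Main Theorems \ref{pl} and \ref{sa}. They are necessary by Propositions \ref{cone} and \ref{horn}.\qed

\subsection{Proof of Main Theorem \ref{und}}
We use the following theorem of Novikov (\cite[\S10]{vkf}, stated in this form in \cite[Thm.3.1]{mtw}). {\em There is a computable sequence of triangulated homology $5$-spheres $\Sigma_k$, each of which is either a PL sphere or not simply connected, such that no algorithm decides which alternative holds for a given $k$.}

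Remove an open $5$-simplex from $\Sigma_k$, and realize the remaining complex in $\R^{11}$ with integer vertices on the moment curve. Compute a rational triangulation of a large simplex of $\R^{11}$ in which this polyhedron is an interior subcomplex, and let $X_k$ be its second derived neighborhood. Then $X_k$ is a connected compact PL $11$-manifold. It is contractible in the first alternative and not simply connected in the second.

A rational normalization of $X_k$ as in \S\ref{horns} can be found by exhaustive search. Indeed, every large enough dilation of $X_k$ admits a semialgebraic retraction as required, and the existence of one of a given complexity is decidable by Tarski's theorem. So the horns
$$
T_k:=\Theta(C_{X_k})\subset\R^{12}
$$
form a computable sequence of compact semialgebraic sets defined over $\mathbb Q$. They are contractible and equal to the closures of their interiors. By Remark \ref{lc} they are locally connected by analytic paths.

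By Corollary \ref{ch}, in the first alternative $T_k$ is an \ats\ and has $(P_\infty)$. In the second it does not have $(A_2)$. An algorithm for any of the properties in the statement would thus decide the alternative, which is impossible.\qed

\appendix
\section{Non-compact domains}\label{app}

We use Efroymson's theorem in the following form \cite[\S8.8]{bcr}, \cite{cf}. On a locally compact semialgebraic set $S$, every continuous semialgebraic function can be approximated by Nash functions, with an error smaller than any given positive continuous semialgebraic function. In particular, a continuous semialgebraic map from $S$ to an open semialgebraic subset of an affine space can be approximated in this sense by Nash maps to that subset.

\begin{lem}\label{nc}
Let $T\subset\R^n$ be a compact polyhedron.
\begin{itemize}
\item[(1)] If $\id_T$ is a uniform limit of continuous maps $T\to\Int(T)$, then $h(T)$ is an \ats\ for every semialgebraic homeomorphism $h$ of $\R^n$.
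\item[(2)] If $T$ has $(P_\infty)$, then $T$ is an \ats.
\end{itemize}
\end{lem}
\begin{proof}
Choose affine functions $\ell_1,\ldots,\ell_k$ such that $T$ is a union of \emph{cells}, that is, of maximal non-empty sets on which every $\ell_i$ has constant sign. Triangulate $T$ so that each open simplex lies in a cell. Let $y_v$ be the barycentric coordinates of $y\in T$, and let $0<t<\frac1{n+1}$. Define two points $\psi(y,t)$ and $\chi(y,t)$ of the carrier of $y$ by requiring their barycentric coordinates to be proportional to
$$
\min(y_v,t)\qquad\text{and}\qquad\max(y_v-t,0),
$$
respectively. Both depend continuously and semialgebraically on $(y,t)$, and
\begin{equation}\label{psi}
\chi(y,t)=y+O(t),\qquad y_v\geq t\ \Longrightarrow\ \psi(y,t)_v\geq\tfrac1{n+1}.
\end{equation}
Below, $S$ is a locally compact semialgebraic set and $\veps:S\to(0,\infty)$ is continuous and semialgebraic. Implied constants do not depend on $t$ or on the point of $S$.

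(1) By Weierstrass' theorem there is a polynomial map $G:T\to\Int(T)$ so close to the identity that the carrier of $G(y)$ contains every vertex $v$ with $y_v\geq\frac1{n+1}$. By \eqref{psi}, the point $\chi(y,t)$ lies in the carrier of $G(\psi(y,t))$. So
$$
H(y,t):=(1-t)\chi(y,t)+tG(\psi(y,t))
$$
has the same carrier as $G(\psi(y,t))$ and belongs to $\Int(T)$. Also $H(y,t)=y+O(t)$.

By \L ojasiewicz's inequality, $h$ is H\"older on $T$. Let $f:S\to h(T)$ be continuous and semialgebraic, and put $t:=c\min(1,\veps)^N$ with $c$ small and $N$ large. Then $h(H(h^{-1}\circ f,t))$ is a continuous semialgebraic map to $\Int(h(T))$, within $\veps/2$ of $f$. Now apply Efroymson's theorem.

(2) Let $f:S\to T$ be continuous and semialgebraic, and let $t:S\to(0,\frac1{n+1})$ be Nash. It is enough to find a Nash map $g^*:S\to T$ with $\|g^*-f\|=O(t)$.

Put $C:=(n+1)\max_i\max_T|\ell_i|$. If $|\ell_i(y)|\geq Ct$, then $y_v\geq t$ for some vertex $v$ with $\ell_i(v)\neq0$. By \eqref{psi}, $\ell_i(\psi(y,t))$ then has the sign of $\ell_i(y)$, and its absolute value is bounded below by a positive constant. By $(P_\infty)$ there is a polynomial map that sends a compact neighborhood of $T$ into $T$ and is close to a retraction. Composing it with a Nash approximation of $\psi(f,t)$, we get a Nash map $g:S\to T$ such that
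$$
|\ell_i(f)|\geq Ct\ \Longrightarrow\ \ell_i(f)\,\ell_i(g)>0.
$$
So $f(x)$ violates the linear conditions that define the closure of the cell of $g(x)$ by at most $Ct(x)$. By Hoffman's error bound for linear systems \cite{ho}, its distance to that cell is $<C't(x)$ for a constant $C'$.

For each cell $E\subset T$ let $I_E$ be the set of indices $i$ with $\ell_i\neq0$ on $E$, and put $D_E:=\prod_{i\in I_E}\ell_i(g)^2$. Let $S_E$ be the set of points $x\in S$ such that $\dist(f(x),E)<C't(x)$ and $\ell_i(g(x))$ has the sign of $\ell_i|_E$ for all $i\in I_E$. These open semialgebraic sets cover $S$, and $D_E>0$ on $S_E$. Let $\{\theta_E\}$ be a continuous semialgebraic partition of unity whose supports lie in the $S_E$. For a small constant $\kappa>0$, Efroymson's theorem provides:
\begin{itemize}
\item Nash functions $b_E$ with $0<b_E-\theta_E/D_E<\kappa t$, where the quotient is extended by zero.
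\item Nash maps $p_E:S\to E$ with $\|p_E-f\|<\dist(f,E)+t$. To get them, project $f$ onto the convex set $\cl(E)$, move the result slightly towards a point of $E$, and approximate inside the affine span of $E$.
\end{itemize}
Define the Nash map
$$
g^*:=\frac{tg+\sum_Eb_ED_E\,p_E}{t+\sum_Eb_ED_E}.
$$
The denominator is $\geq1$. At a point $x$, the weight of $g$ and the weights of the $p_E$ with $x\notin S_E$ are $O(t)$. The other $p_E$ are within $O(t)$ of $f$. Hence $\|g^*-f\|=O(t)$.

Finally, $\ell_i(g^*)$ has the sign of
$$
t\,\ell_i(g)+\sum_{E:\ i\in I_E}b_ED_E\,\ell_i(p_E).
$$
The terms with $x\in S_E$ have the sign of $\ell_i(g)$. The other terms of the sum are $O(\kappa t\,\ell_i(g)^2)$, so for small $\kappa$ their total has absolute value $\leq\frac12t|\ell_i(g)|$. Therefore $g^*(x)$ lies in the same cell as $g(x)$, and $g^*(S)\subset T$.
\end{proof}

\end{document}
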